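\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\renewcommand{\H}{\mathcal H}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Automatic continuity of positive functionals]
{On the automatic continuity of positive functionals on Banach $*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 2020 Classification: Primary 46H40; Secondary 46K05, 46A40, 43A20}

\begin{abstract}
A linear functional $f$ on a $*$-algebra $A$ is positive if $f(a^*a)\geq 0$ for
all $a\in A$. If every positive functional on a Banach $*$-algebra $A$ is
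continuous, then the span $A^2$ of the products is closed and has finite
codimension. A problem dating from the 1970s asks whether the converse holds. We
show that it does when $A$ is separable, and that it fails at the first
uncountable density. The positive answer comes from a theorem about analytic
cones, and is valid for all separable, complete, metrizable $*$-algebras. The
counterexample is a Hermitian Banach $*$-algebra of density $\aleph_1$, with a
faithful $*$-representation, in which every element is a sum of three products.
Both results are theorems of ZFC. It follows from the first that positive
functionals on the augmentation ideal of any group algebra $L^1(G)$ are continuous.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complex $*$-algebra, not necessarily unital. A linear functional
$f:A\to\C$, or more generally a linear map $f$ from $A$ into a $C^*$-algebra, is
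{\it positive} if
\[
f(a^*a)\geq 0 \qquad (a\in A).
\]
We write $A^n$ for the linear span of the products of $n$ elements of $A$.
Involutions on Banach algebras will be isometric. Any functional that vanishes on
$A^2$ is positive, so a Banach $*$-algebra has discontinuous positive functionals
unless $A^2$ is closed and of finite codimension.

Positivity is the usual route from an involution to continuity. Park and Trout
\cite{PT} take this route to show that, for even $n$, a $*$-preserving
$n$-homomorphism between $C^*$-algebras is bounded. They use Cohen's factorization
theorem to prove that the map is positive, and then the fact that positive maps on
$C^*$-algebras are bounded. Their first step needs only the equality $A^2=A$.
Whether this is enough for the second step is a classical problem of automatic
continuity theory (see Dales's survey \cite{Dal78} and Section 5.5 of
\cite{Dal00}):
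\begin{quote}
{\it If $A$ is a Banach $*$-algebra and $A^2$ is closed and of finite
codimension, is every positive functional on $A$ continuous?}
\end{quote}
The answer is affirmative when $A$ has a bounded approximate identity, by a
theorem of Varopoulos \cite{Var}. The commutative case goes back to Murphy
\cite{Mur}; see also \cite{Sin}. Loy \cite{Loy} obtained continuity for separable
algebras under the stronger hypothesis that the span of the products of elements
of $A$ with {\it central} elements has countable codimension, and Dixon
\cite{Dix81} extended this to complete metrizable algebras. These hypotheses give
access to the functionals $x\mapsto f(a^*xa)$, which on a Banach $*$-algebra are
always continuous. To our knowledge, the problem has remained open without such a
hypothesis, for separable algebras as well as in general.

We settle both cases. If $A$ is separable, then the answer is yes
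(Theorem \ref{thm:separable}). It suffices for $A^2$ to have countable
codimension, and $A$ may be any separable, complete, metrizable $*$-algebra,
locally convex or not. The reason is a general principle
(Theorem \ref{thm:cone}): on a separable, complete, metrizable vector space, a
functional that is nonnegative on an {\it analytic} generating cone is continuous.
For closed cones this is classical \cite{Nam}, but the finite sums of squares in a
Banach $*$-algebra need not form a closed cone. We deduce that every positive
functional on the augmentation ideal of $L^1(G)$ is continuous, for every locally
compact group $G$. We also obtain a proof of the continuity theorem of \cite{PT}
that does not depend on the parity of $n$ and applies to a much larger class of
domains.

For nonseparable algebras the answer is no. We construct a Banach $*$-algebra of
density $\aleph_1$ with $A^2=A$ that carries a discontinuous positive functional
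(Theorem \ref{thm:counter}). By the separable theorem, no smaller density is
possible. Moreover, the algebra can be taken to be Hermitian and to have a
faithful $*$-representation on a Hilbert space, with every element a sum of three
products of controlled norm (Theorem \ref{thm:semisimple}). The Continuum
Hypothesis is not used.

Two of our tools come from earlier work on the subspace $A^2$. Analytic sets were
brought to bear on it by Christensen \cite{Chr} and Loy \cite{Loy}. Dixon
\cite{Dix77} showed, by transfinite constructions, that their results depend on
separability, and our counterexample is in the same spirit. What it requires in
addition is that a discontinuous positive form survive the completions taken at
limit ordinals. This is ensured by an estimate for matrices of finite rank
(Lemma \ref{lem:limit}).

Section 2 treats separable algebras and gives the two applications. Section 3
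contains the basic counterexample, and Section 4 turns it into a semisimple one.
The descriptive set theory that we use is gathered in Appendix A.

\section{Automatic Continuity: The Separable Case}

By an {\it $F$-space} we mean a topological vector space whose topology is given
by a complete invariant metric. A {\it complete metrizable $*$-algebra} is a
$*$-algebra that is an $F$-space with continuous multiplication and involution. A
{\it cone} is a set that contains $0$ and is closed under addition and under
multiplication by positive scalars.

The usual proof that a positive functional is continuous sums a rapidly convergent
series and notes that its tails are positive. For a cone that is not closed, the
tails need not belong to the cone. We shall replace each tail by an element of the
cone that dominates it. This changes all of the preceding tails, so we have to
solve an infinite system of equations in which each unknown depends on the next
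one. The following lemma, of Mittag-Leffler type, does this.

\begin{lem}\label{lem:backward}
Let $X$ be a real $F$-space, $(W,d)$ a complete metric space, and
$\varphi,\psi:W\to X$ continuous maps. Suppose that $\varphi$ is open and that
$0\in\varphi(W)$. Let $S\subseteq X$ have $0$ in its closure. Then there are
$t_i>0$, $z_i\in S$ and $w_i\in W$ such that
\begin{equation}\label{eqn:chain}
t_i\,\varphi(w_i)=z_i+t_{i+1}\,\psi(w_{i+1})
\end{equation}
for all $i\geq 1$.
\end{lem}

\begin{proof}
Given $t_1,\dots,t_n>0$ and $z_1,\dots,z_{n-1}\in S$, call
$(w_1,\dots,w_n)\in W^n$ a {\it chain} if (\ref{eqn:chain}) holds for all $i<n$.

We claim that for each chain and each $\varepsilon>0$, there is an open
neighborhood $U$ of $w_n$ such that every point of $U$ is the last term of a chain
$(w_1',\dots,w_n')$ with $d(w_i',w_i)<\varepsilon$ for all $i$. This is clear for
$n=1$. For $n>1$, let $U'$ be such a neighborhood for the chain
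$(w_1,\dots,w_{n-1})$. The set $t_{n-1}\varphi(U')$ is open, so we may take
\[
U=\{w\in W: d(w,w_n)<\varepsilon \text{ and }
z_{n-1}+t_n\psi(w)\in t_{n-1}\varphi(U')\}.
\]

Now fix $w^0\in W$ with $\varphi(w^0)=0$. We choose the $t_i$ and $z_i$
recursively, together with chains $(w_1^n,\dots,w_n^n)$ for which $w_n^n=w^0$.
Start with $t_1=1$ and $w_1^1=w^0$. Given the $n$-th chain, let $U$ be the
neighborhood of $w^0$ provided by the claim for $\varepsilon=2^{-n}$. Since
$t_n\varphi(U)$ is a neighborhood of $0$, there are $z_n\in S$ and $t_{n+1}>0$
with
\[
z_n+t_{n+1}\psi(w^0)\in t_n\varphi(U).
\]
Hence there is a chain $(w_1^{n+1},\dots,w_n^{n+1},w^0)$ such that
$d(w_i^{n+1},w_i^n)<2^{-n}$ for $i\leq n$.

For each $i$, the sequence $(w_i^n)_{n\geq i}$ converges to some $w_i\in W$. These
limits satisfy (\ref{eqn:chain}) because $\varphi$ and $\psi$ are continuous.
\end{proof}

\begin{thm}\label{thm:cone}
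Let $X$ be a separable real $F$-space, and let $K\subseteq X$ be an analytic cone
such that $K-K$ has countable codimension. Then every linear functional
$f:X\to\R$ that is nonnegative on $K$ is continuous.
\end{thm}

\begin{proof}
The subspace $K-K$ is analytic. By Lemma \ref{lem:subspace} it is closed and has
finite codimension, so we may assume that $K-K=X$. Then the analytic set
\[
\{(x,k)\in X\times X: k\in K \text{ and } k-x\in K\}
\]
projects onto $X$ in the first coordinate. By Lemma \ref{lem:selection}, there are
a dense $G_\delta$ set $G\subseteq X$ and a continuous map $\kappa:G\to X$ such
that $\kappa(u)\in K$ and $\kappa(u)-u\in K$ for all $u\in G$. Give $W=G\times G$
a complete compatible metric, and define
\[
\varphi(u,v)=u+v,\qquad \psi(u,v)=\kappa(u)+\kappa(v).
\]
These maps are continuous, and
\begin{equation}\label{eqn:dominate}
f(\psi(w))\geq 0,\qquad f(\psi(w))\geq f(\varphi(w)) \qquad (w\in W).
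\end{equation}

Let $U,V\subseteq X$ be open and let $x\in U+V$. The nonempty open set
$U\cap(x-V)$ meets the dense set $G\cap(x-G)$. Therefore,
\[
\varphi\big((G\cap U)\times(G\cap V)\big)=U+V,
\]
which shows that $\varphi$ is open and surjective.

Suppose that $f$ is discontinuous. Then $S=\{x\in X:f(x)\geq 1\}$ has $0$ in its
closure, since otherwise $|f|<1$ on a symmetric neighborhood of $0$. Take $t_i$,
$z_i$ and $w_i$ as in Lemma \ref{lem:backward}, and put $m_i=t_if(\psi(w_i))$. By
(\ref{eqn:chain}) and (\ref{eqn:dominate}), we have $m_i\geq 0$ and
\[
m_i\geq t_if(\varphi(w_i))=f(z_i)+m_{i+1}\geq 1+m_{i+1}
\]
for all $i$. Thus $m_1\geq n$ for every $n$, which is absurd.
\end{proof}

We can now answer the question for separable algebras. The equivalence of (a) and
(b) below comes from \cite{Chr,Loy}; the new assertion is that they imply (c).

\begin{thm}\label{thm:separable}
For a separable, complete, metrizable $*$-algebra $A$, the following are
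equivalent:
\begin{itemize}
\item[(a)] $A^2$ has countable codimension in $A$.
\item[(b)] $A^2$ is closed and has finite codimension in $A$.
\item[(c)] Every positive functional on $A$ is continuous.
\item[(d)] Every positive linear map from $A$ into a $C^*$-algebra is continuous.
\end{itemize}
\end{thm}

\begin{proof}
The self-adjoint elements form a separable real $F$-space $A_h$, and
$A=A_h\oplus iA_h$ topologically. The cone
\[
K=\bigcup_{m\geq 1}\{a_1^*a_1+\dots+a_m^*a_m: a_1,\dots,a_m\in A\}
\]
is analytic, being a countable union of continuous images of Polish spaces. The
identity
\[
2(a^*b+b^*a)=(a+b)^*(a+b)-(a-b)^*(a-b)
\]
shows that $K-K=A^2\cap A_h$. Since $A^2$ is self-adjoint, the real codimension of
$K-K$ in $A_h$ equals the complex codimension of $A^2$ in $A$. So (a) and (b) are
equivalent by Lemma \ref{lem:subspace}.

Assume (a), and let $f$ be a positive functional. On $K$, the real part of $f$ is
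nonnegative and the imaginary part is zero. By Theorem \ref{thm:cone}, both are
continuous on $A_h$, and (c) follows.

Assume (c), and let $T$ be a positive map into a $C^*$-algebra. If $a_m\to 0$ and
$T(a_m)\to b$, then $\omega(b)=\lim\omega(T(a_m))=0$ for every state $\omega$.
Hence $b=0$, and the closed graph theorem gives (d).

Finally, suppose that (b) fails. If $A^2$ is not closed, then some functional
vanishes on $A^2$ but not on its closure. If $A^2$ is closed, then $A/A^2$ is an
infinite-dimensional metrizable space, and so it has a discontinuous functional.
In either case there is a discontinuous functional on $A$ that vanishes on $A^2$,
and (d) fails.
\end{proof}

Our first application concerns the {\it augmentation ideal}
\[
I_0(G)=\Big\{a\in L^1(G):\int_G a=0\Big\}
\]
of a locally compact group $G$. Willis \cite{Wil} proved that $I_0(G)^2=I_0(G)$
for every $G$. When $G$ is not amenable, $I_0(G)$ has no bounded approximate
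identity, and for a nonabelian free group its center is zero. Thus the criteria
recalled in the introduction do not apply to it in general.

\begin{cor}\label{cor:augmentation}
For every locally compact group $G$, all positive functionals on $I_0(G)$ are
continuous.
\end{cor}

\begin{proof}
Let $f$ be a positive functional and let $a_m\to 0$ in $I_0(G)$. The $a_m$ are
supported in an open $\sigma$-compact subgroup $H$. By the Kakutani--Kodaira
theorem \cite[Theorem 2.B.6]{CH}, every countable intersection of neighborhoods of
the identity in $H$ contains a compact normal subgroup $N$ such that $H/N$ is
second countable. Translation is continuous on $L^1(H)$, so we may choose $N$ to
fix every $a_m$. The $N$-invariant elements of $L^1(H)$ form a copy of the Banach
$*$-algebra $L^1(H/N)$, with the same integral. Hence the $a_m$ lie in a closed
$*$-subalgebra of $I_0(G)$ isomorphic to $I_0(H/N)$. This subalgebra is separable
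and equals its own square, so $f(a_m)\to 0$ by Theorem \ref{thm:separable}.
\end{proof}

For the second application, recall that an {\it $n$-homomorphism} is a linear map
that preserves products of $n$ elements.

\begin{cor}\label{cor:nhom}
Let $A$ be a separable, complete, metrizable $*$-algebra with $A^2=A$, and let
$n\geq 2$. Then every $*$-preserving $n$-homomorphism $\phi$ from $A$ into a
$C^*$-algebra is continuous.
\end{cor}

\begin{proof}
We have
\begin{equation}\label{eqn:shift}
\phi(xc)\phi(y)=\phi(x)\phi(cy)\qquad(x,c,y\in A).
\end{equation}
Indeed, if $c=c_1\cdots c_{n-1}$, then both sides equal
$\phi(x)\phi(c_1)\cdots\phi(c_{n-1})\phi(y)$, and such elements $c$ span $A$. For
$x\in A$, define $T_x(a)=\phi(x^*)\phi(ax)$. By (\ref{eqn:shift}),
\[
T_x(a^*a)=\phi(ax)^*\phi(ax)\geq 0,
\]
so $T_x$ is continuous by Theorem \ref{thm:separable}.

Suppose that $a_m\to 0$ and $\phi(a_m)\to b$. For all $x,y\in A$, equation
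(\ref{eqn:shift}) gives
\[
\phi(x^*)\,b\,\phi(xy)=\lim_{m\to\infty}T_x(a_m)\phi(y)=0.
\]
Polarizing in $x$ and using $A^2=A$, we obtain $\phi(A)\,b\,\phi(A)=\{0\}$. Since
$b^*$ lies in the closure of $\phi(A)$, it follows that $b^*bb^*=0$, and so $b=0$.
The closed graph theorem completes the proof.
\end{proof}

Every sequence in a $C^*$-algebra lies in a separable $C^*$-subalgebra, so
Corollary \ref{cor:nhom} contains the continuity assertions of \cite{PT} for both
even and odd $n$.

\section{Failure of Automatic Continuity: The Nonseparable Case}

The counterexample is built from two spaces $E=\ell^1(\Gamma)$ and
$Z=\ell^1(\Pi)$ and a bounded bilinear map $E\times E\to Z$. There are $\omega_1$
stages. At each of them we adjoin new coordinates to $E$ that make every element
of the current part of $Z$ a product. All other products of the new basis vectors
are left free.

\begin{dfn}\label{dfn:sets}
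We define increasing sets $\Gamma_\alpha$ for $\alpha\leq\omega_1$, and declare
certain ordered pairs of their elements to be {\it special}. All other pairs are
{\it ordinary}, and $\Pi_\alpha$ denotes the set of ordinary pairs in
$\Gamma_\alpha\times\Gamma_\alpha$. Let $\Gamma_0=\N$, with no special pairs, and
take unions at limit ordinals. Given $\Gamma_\alpha$, let
$\Gamma_{\alpha+1}=\Gamma_\alpha\cup\Delta_\alpha$, where $\Delta_\alpha$ consists
of distinct new points
\[
o_\alpha\qquad\text{and}\qquad c_\alpha(x,y)\quad\text{for }(x,y)\in\Pi_\alpha.
\]
The new special pairs are $(o_\alpha,c_\alpha(x,y))$ and
$(c_\alpha(x,y),o_\alpha)$, for $(x,y)\in\Pi_\alpha$.
\end{dfn}

Put $\Gamma=\Gamma_{\omega_1}$ and $\Pi=\Pi_{\omega_1}$. Each $\Gamma_\alpha$ with
$\alpha<\omega_1$ is countable, and $|\Gamma|=|\Pi|=\aleph_1$. The two entries of
a special pair lie in the same set $\Delta_\alpha$, and $\Pi$ is invariant under
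the interchange of coordinates. Let
\[
E=\ell^1(\Gamma),\qquad Z=\ell^1(\Pi),\qquad
E_\alpha=\ell^1(\Gamma_\alpha),\qquad Z_\alpha=\ell^1(\Pi_\alpha).
\]
Summable functions have countable support, so $E$ and $Z$ are the unions of the
subspaces $E_\alpha$ and $Z_\alpha$ with $\alpha<\omega_1$.

We regard elements of $\ell^1(\Gamma\times\Gamma)$ as matrices, with
$M^*(x,y)=\overline{M(y,x)}$. The same formula defines an involution on $Z$. For
$e,e'\in E$, put $(e\otimes e')(x,y)=e(x)e'(y)$. Let $\F_\alpha$ be the linear
span of the matrices $e\otimes e'$ with $e,e'\in E_\alpha$. It is a copy of the
algebraic tensor product $E_\alpha\otimes E_\alpha$, and its elements have finite
rank. If $\alpha\leq\beta$ and $M\in\F_\beta$, then the restriction of $M$ to
$\Gamma_\alpha\times\Gamma_\alpha$ belongs to $\F_\alpha$.

Define $q:\ell^1(\Gamma\times\Gamma)\to Z$ by
\begin{equation}\label{eqn:q}
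(qM)(x,y)=M(x,y)+\frac12\sum_{\alpha}
\Big(M\big(o_\alpha,c_\alpha(x,y)\big)+M\big(c_\alpha(y,x),o_\alpha\big)\Big)
\end{equation}
for $(x,y)\in\Pi$, where the sum runs over the $\alpha<\omega_1$ with
$x,y\in\Gamma_\alpha$. Each special pair occurs in (\ref{eqn:q}) for exactly one
$(x,y)$. Hence $q$ is a contraction. It preserves the involution and maps
$\F_\alpha$ into $Z_\alpha$. Let $j_\alpha:Z_\alpha\to E_{\alpha+1}$ be the
bounded linear map given on point masses by
$j_\alpha\delta_{(x,y)}=2\delta_{c_\alpha(x,y)}$. Then $\|j_\alpha z\|=2\|z\|$ and
\begin{equation}\label{eqn:factor}
q(\delta_{o_\alpha}\otimes j_\alpha z)=z\qquad(z\in Z_\alpha).
\end{equation}

The main point is that passing to the completion at a limit ordinal creates no new
ways of writing an old element of $Z$ as a finite sum of products.

\begin{lem}\label{lem:limit}
Let $\beta<\omega_1$ be a limit ordinal, and let $M\in\F_\beta$. If
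$qM\in Z_\gamma$ for some $\gamma<\beta$, then $M\in\F_\alpha$ for some
$\alpha<\beta$.
\end{lem}

\begin{proof}
We may assume that $M$ has rank $r\geq 1$. Choose sets $I,J\subseteq\Gamma_\beta$
of size $r$ such that the $I\times J$ submatrix of $M$ is invertible, and let $C$
be its inverse. Then
\begin{equation}\label{eqn:rank}
M(x,y)=\sum_{t\in J}\sum_{s\in I}M(x,t)\,C(t,s)\,M(s,y)\qquad(x,y\in\Gamma).
\end{equation}
Let $k=\max|C(t,s)|$. Consider an ordinal $\alpha$ with $\gamma\leq\alpha<\beta$
and $I\cup J\subseteq\Gamma_\alpha$. Put $T=\Gamma_\beta\setminus\Gamma_\alpha$
and
\[
a=\sum_{T\times J}|M|,\qquad b=\sum_{I\times T}|M|,\qquad
d=\sum_{T\times T}|M|.
\]
By (\ref{eqn:rank}), we have $d\leq kab$.

The sets $T\times J$ and $I\times T$ are disjoint. They consist of ordinary pairs,
because in each of their pairs exactly one entry lies in $\Gamma_\alpha$.
Moreover, $qM$ vanishes on them. For such a pair $(x,y)$, equation (\ref{eqn:q})
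therefore expresses $-2M(x,y)$ as a sum of entries of $M$ at special pairs. These
special pairs belong to stages later than $\alpha$, so those at which $M$ is
nonzero lie in $T\times T$. No special pair is used twice. Summing over $(x,y)$,
we find that
\[
a+b\leq d\leq kab.
\]
Since $\Gamma_\beta=\bigcup_{\alpha<\beta}\Gamma_\alpha$ and $M$ is summable, we
can choose $\alpha$ so large that $ka<1$. The displayed inequality then forces
$b=0$, and hence $a=0$. By (\ref{eqn:rank}), $M$ is supported in
$\Gamma_\alpha\times\Gamma_\alpha$.
\end{proof}

A functional $F$ on a self-adjoint subspace of $Z$ is {\it Hermitian} if
$F(z^*)=\overline{F(z)}$. It then has a Hermitian extension to any larger
self-adjoint subspace: extend it as a real linear functional on the self-adjoint
elements, and complexify.

\begin{prop}\label{prop:extension}
Every linear functional $\Lambda_0$ on $E_0$ has a linear extension $\Lambda$ to
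$E$ for which there is a Hermitian functional $F$ on $Z$ with
\[
F\big(q(\bar e\otimes e')\big)=\overline{\Lambda(e)}\,\Lambda(e')
\qquad(e,e'\in E).
\]
\end{prop}

\begin{proof}
A linear functional $\Lambda_\beta$ on $E_\beta$ determines a linear functional
$L_\beta$ on $\F_\beta$ by
\[
L_\beta(\bar e\otimes e')=\overline{\Lambda_\beta(e)}\,\Lambda_\beta(e'),
\]
and $L_\beta(M^*)=\overline{L_\beta(M)}$. For $\beta<\omega_1$, we construct
functionals $\Lambda_\beta$ on $E_\beta$ and Hermitian functionals $F_\beta$ on
$Z_\beta$, each extending its predecessors, such that $F_\beta\circ q=L_\beta$ on
$\F_\beta$. Their unions will be the required $\Lambda$ and $F$.

The map $q$ is the identity on $\F_0$, so we let $F_0$ be any Hermitian extension
of $L_0$. Now let $\beta>0$. Write $Z_{<\beta}=\bigcup_{\alpha<\beta}Z_\alpha$,
and let $F_{<\beta}$ be the functional already defined on this space. It is enough
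to find $\Lambda_\beta$ such that
\begin{equation}\label{eqn:compatible}
L_\beta(M)=F_{<\beta}(qM)\quad\text{whenever } M\in\F_\beta \text{ and }
qM\in Z_{<\beta}.
\end{equation}
Indeed, $z+qM\mapsto F_{<\beta}(z)+L_\beta(M)$ is then a well-defined Hermitian
functional on $Z_{<\beta}+q(\F_\beta)$, and we take $F_\beta$ to be a Hermitian
extension of it.

If $\beta$ is a limit ordinal, let $\Lambda_\beta$ be any linear extension of the
earlier $\Lambda_\alpha$. By Lemma \ref{lem:limit}, a matrix $M$ as in
(\ref{eqn:compatible}) lies in $\F_\alpha$ for some $\alpha<\beta$. So
(\ref{eqn:compatible}) holds by the inductive hypothesis.

If $\beta=\alpha+1$, then
$E_\beta=E_\alpha\oplus\C\delta_{o_\alpha}\oplus j_\alpha Z_\alpha$. Extend
$\Lambda_\alpha$ by setting
\[
\Lambda_\beta(\delta_{o_\alpha})=1,\qquad
\Lambda_\beta(j_\alpha z)=F_\alpha(z)\quad(z\in Z_\alpha).
\]
Let $M\in\F_\beta$ satisfy $qM\in Z_\alpha$. For
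$(x,y)\in\Pi_\beta\setminus\Pi_\alpha$, the sum in (\ref{eqn:q}) is zero, so
$M(x,y)=(qM)(x,y)=0$. Outside $\Gamma_\alpha\times\Gamma_\alpha$, the matrix $M$
is therefore supported on the special pairs of stage $\alpha$. That is,
\[
M=M'+\delta_{o_\alpha}\otimes j_\alpha z+(\delta_{o_\alpha}\otimes j_\alpha w)^*
\]
for some $M'\in\F_\alpha$ and $z,w\in Z_\alpha$. Using (\ref{eqn:factor}), we get
\[
L_\beta(M)=L_\alpha(M')+F_\alpha(z)+\overline{F_\alpha(w)}
=F_\alpha(qM'+z+w^*)=F_\alpha(qM).
\]
This proves (\ref{eqn:compatible}) and completes the induction.
\end{proof}

\begin{thm}\label{thm:counter}
There is a Banach $*$-algebra $A_0$ of density $\aleph_1$ with $A_0^2=A_0$ that
carries a discontinuous positive functional. Every element of its unit ball is a
sum of three products of elements of norm at most $2$.
\end{thm}

\begin{proof}
Let $A_0=\C\oplus E\oplus E\oplus Z$, with the sum of the four norms, and define
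\[
\begin{aligned}
(\lambda,u,v,z)(\lambda',u',v',z')
&=\big(\lambda\lambda',\ \lambda u',\ \lambda' v,\ q(v\otimes u')\big),\\
(\lambda,u,v,z)^*&=(\bar\lambda,\ \bar v,\ \bar u,\ z^*).
\end{aligned}
\]
Both ways of multiplying three elements give
\[
\big(\lambda\lambda'\lambda'',\ \lambda\lambda'u'',\ \lambda'\lambda''v,\
\lambda' q(v\otimes u'')\big),
\]
so the product is associative. The norm of the product of two elements is at most
$(|\lambda|+\|v\|)(|\lambda'|+\|u'\|)$. The involution is isometric, and it
reverses products because $q(v\otimes u')^*=q(\overline{u'}\otimes\bar v)$. Thus
$A_0$ is a Banach $*$-algebra, and its density is $\aleph_1$.

Put $p=(1,0,0,0)$. Given $(\lambda,u,v,z)\in A_0$, choose $\alpha<\omega_1$ with
$z\in Z_\alpha$. By (\ref{eqn:factor}),
\[
(\lambda,u,v,z)=p\,(\lambda,u,0,0)+(0,0,v,0)\,p
+(0,0,\delta_{o_\alpha},0)(0,j_\alpha z,0,0).
\]
This is the asserted factorization.

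Finally, choose a discontinuous functional $\Lambda_0$ on $E_0=\ell^1(\N)$, and
let $\Lambda$ and $F$ be as in Proposition \ref{prop:extension}. Fix $e\in E_0$
with $\Lambda(e)=1$. Then $\Lambda(e')=F(q(\bar e\otimes e'))$ for all $e'\in E$,
so $F$ is discontinuous. Hence $f_0(\lambda,u,v,z)=F(z)$ defines a discontinuous
functional on $A_0$. For $a=(\lambda,u,v,z)$, we have
\[
f_0(a^*a)=F\big(q(\bar u\otimes u)\big)=|\Lambda(u)|^2\geq 0,
\]
so $f_0$ is positive.
\end{proof}

\section{Existence of a Semisimple Counterexample}

The algebra $A_0$ has a large radical: the elements with $\lambda=0$ form a
nilpotent ideal. We now show that this is not the cause of the discontinuity, by
writing $A_0$ as a quotient of an algebra of Hilbert space operators with the same
factorization property. The first step is to find enough {\it bounded} positive
functionals. This is where the factor $\frac12$ in (\ref{eqn:q}) is needed.

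\begin{lem}\label{lem:functionals}
There is a family $\mathcal T$ of Hermitian functionals on $Z$, of norm at most
$3$, that separates the points of $Z$ and satisfies
$\tau(q(\bar e\otimes e))\geq 0$ for all $\tau\in\mathcal T$ and $e\in E$. One
member $g$ of the family satisfies $g(q(\bar e\otimes e))>0$ for all $e\neq 0$.
\end{lem}

\begin{proof}
We define $\sigma:\Gamma\setminus\Gamma_0\to[0,1]$ and a symmetric function
$G:\Gamma\times\Gamma\to[0,2]$ by simultaneous recursion on the stages. Put
\[
\sigma(o_\alpha)=1,\qquad \sigma(c_\alpha(x,y))=\tfrac12 G(x,y),
\]
and, with $\delta_{xy}$ the Kronecker symbol,
\[
G(x,y)=\begin{cases}
\delta_{xy}+\sigma(x)\sigma(y) & \text{if $x,y\in\Delta_\alpha$ for some $\alpha$},\\
\delta_{xy} & \text{otherwise}.
\end{cases}
\]
Then $G(o_\alpha,c_\alpha(x,y))=G(c_\alpha(y,x),o_\alpha)=\frac12G(x,y)$. By
(\ref{eqn:q}), the Hermitian functional $g(z)=\sum_{\Pi}Gz$ satisfies
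$g(qM)=\sum_{\Gamma\times\Gamma}GM$. Writing $\|\cdot\|_2$ for the $\ell^2$-norm,
we obtain
\[
g\big(q(\bar e\otimes e)\big)
=\|e\|_2^2+\sum_{\alpha<\omega_1}\Big|\sum_{x\in\Delta_\alpha}\sigma(x)e(x)\Big|^2
\geq\|e\|_2^2.
\]
On the other hand, (\ref{eqn:q}) and the Cauchy--Schwarz inequality give
\[
|q(\bar e\otimes e)(x,y)|\leq 2\|e\|_2^2\qquad((x,y)\in\Pi).
\]
So we may let $\mathcal T$ consist of $g$ and the functionals
\[
z\mapsto g(z)+\tfrac14\big(\omega\,z(x,y)+\bar\omega\,z(y,x)\big),
\qquad (x,y)\in\Pi,\quad \omega\in\{1,i\}.
\]
If all of these vanish at $z$, then $z(x,y)\pm z(y,x)=0$ for all $(x,y)\in\Pi$,
and so $z=0$.
\end{proof}

\begin{lem}\label{lem:operators}
There are a Hilbert space $\H$, a projection $P$ and an isometry $S$ on $\H$, and
a bounded, injective, $*$-preserving linear map $\iota:A_0\to\B(\H)$ such that
\[
\iota(ab)=\iota(a)P\iota(b),\qquad PS=S,\qquad \iota(a)S=0\qquad(a,b\in A_0).
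\]
\end{lem}

\begin{proof}
For $\tau\in\mathcal T$, the form $\tau(q(\bar e\otimes e'))$ on $E$ is positive
semidefinite. Hence there are a Hilbert space $\H_\tau$ and a linear map
$\Lambda_\tau:E\to\H_\tau$, of norm at most $\sqrt3$, with
\[
(\Lambda_\tau e)^*(\Lambda_\tau e')=\tau\big(q(\bar e\otimes e')\big).
\]
Here vectors are viewed as operators from $\C$ to $\H_\tau$. On
$\H_\tau\oplus\C$, let
\[
\iota_\tau(\lambda,u,v,z)=
\begin{pmatrix}\lambda I&\Lambda_\tau u\\
(\Lambda_\tau\bar v)^*&\tau(z)\end{pmatrix},
\qquad
P_\tau=\begin{pmatrix}I&0\\0&0\end{pmatrix}.
\]
The maps $\iota_\tau$ are linear, $*$-preserving and uniformly bounded. Matrix
multiplication gives $\iota_\tau(a)P_\tau\iota_\tau(b)=\iota_\tau(ab)$. The maps
separate the points of $A_0$, because $\Lambda_g$ is injective and $\mathcal T$
separates the points of $Z$.

Let $\H'=\bigoplus_\tau(\H_\tau\oplus\C)$, which is infinite-dimensional, and let
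$\H=\H'\oplus\H'$. Put
\[
\iota=\Big(\bigoplus_\tau\iota_\tau\Big)\oplus 0,\qquad
P=\Big(\bigoplus_\tau P_\tau\Big)\oplus I,
\]
and let $S$ be an isometry of $\H$ onto the second summand.
\end{proof}

Recall that a Banach $*$-algebra is {\it Hermitian} if its self-adjoint elements
have real spectrum, and that a Banach $*$-algebra with a faithful
$*$-representation on a Hilbert space is semisimple.

\begin{thm}\label{thm:semisimple}
There is a Banach $*$-algebra $A$ of density $\aleph_1$ with the following
properties:
\begin{itemize}
\item[(a)] $A$ has a faithful $*$-representation on a Hilbert space.
\item[(b)] $A$ is Hermitian.
\item[(c)] There is a constant $k$ such that every element of the unit ball of $A$
is a sum of three products of elements of norm at most $k$. In particular,
$A^2=A$.
\item[(d)] $A$ carries a discontinuous positive functional.
\end{itemize}
\end{thm}

\begin{proof}
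Let $D$ be the unital $C^*$-algebra generated by $\iota(A_0)$, $P$ and $S$. Its
density is at most $\aleph_1$. For $n\geq 1$, put $W_n=P+\frac1n(I-P)$. These are
invertible positive contractions in $D$, and $W_n^2\to P$ in norm. Let $A$ be the
space of pairs $(a,y)$, where $a\in A_0$ and $y=(y_n)$ is a sequence in $D$ that
converges to $\iota(a)$ in norm. Define
\[
\begin{gathered}
(a,y)(a',y')=\big(aa',(y_nW_n^2y_n')\big),\qquad (a,y)^*=\big(a^*,(y_n^*)\big),\\
\|(a,y)\|=\max\big\{\|a\|,\ \sup_n\|y_n\|\big\}.
\end{gathered}
\]
The product lies in $A$ because
$y_nW_n^2y_n'\to\iota(a)P\iota(a')=\iota(aa')$. Thus $A$ is a Banach $*$-algebra
of density $\aleph_1$. The map $(a,y)\mapsto a$ is a $*$-homomorphism onto $A_0$.
It has a bounded linear right inverse $a\mapsto\tilde a$, where $\tilde a$ is the
pair whose sequence is constantly $\iota(a)$.

(a) The map $(a,y)\mapsto\bigoplus_nW_ny_nW_n$ is a $*$-representation. If it
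annihilates $(a,y)$, then every $y_n$ is zero. Hence $\iota(a)=0$, and so $a=0$.

(b) Let $x=(a,y)$ be self-adjoint and let $\mu\in\C\setminus\R$. The quotient of
$A_0$ by the nilpotent ideal $\{\lambda=0\}$ is $\C$, so $a$ has real spectrum.
Thus there is $a'\in A_0$ with $\mu a'-aa'=a=\mu a'-a'a$. The operators $W_n^2y_n$
and $P\iota(a)$ have real spectrum, since their nonzero spectra are those of
$W_ny_nW_n$ and $P\iota(a)P$. Therefore,
\[
y_n':=y_n(\mu-W_n^2y_n)^{-1}\longrightarrow
\iota(a)\big(\mu-P\iota(a)\big)^{-1}=\iota(a').
\]
The element $x'=(a',y')$ of $A$ satisfies $\mu x'-xx'=x=\mu x'-x'x$, so $\mu$ is
not in the spectrum of $x$.

(c) Let $x=(a,y)$ lie in the unit ball. By Theorem \ref{thm:counter}, we can write
$a=b_1c_1+b_2c_2+b_3c_3$ with all six factors of norm at most $2$. Then
\[
x-\tilde b_1\tilde c_1-\tilde b_2\tilde c_2-\tilde b_3\tilde c_3=(0,r),
\]
where $r_n\to 0$ and $\sup_n\|r_n\|$ is bounded independently of $x$. Define null
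sequences in $D$ by
\[
u_n=\|r_n\|^{-1/2}\,r_nS^*,\qquad v_n=\|r_n\|^{1/2}\,S,
\]
with $u_n=0$ when $r_n=0$. Since $W_nS=S$, we have $(0,u)(0,v)=(0,r)$. Since
$\iota(b_1)S=0$ and $S^*\iota(c_1)=0$, we also have
$\tilde b_1(0,v)=0=(0,u)\tilde c_1$. Consequently,
\[
x=\big(\tilde b_1+(0,u)\big)\big(\tilde c_1+(0,v)\big)
+\tilde b_2\tilde c_2+\tilde b_3\tilde c_3,
\]
and the norms of the factors are bounded independently of $x$.

(d) Let $f_0$ be the functional from Theorem \ref{thm:counter}, and put
$f(a,y)=f_0(a)$. Then $f$ is positive. It is discontinuous because
$f(\tilde a)=f_0(a)$ and the map $a\mapsto\tilde a$ is bounded.
\end{proof}

\begin{rmk}
By Theorem \ref{thm:separable}, the algebras of Theorems \ref{thm:counter} and
\ref{thm:semisimple} have the least possible density. We do not know whether there
is a counterexample in which every element is a {\it single} product.
\end{rmk}

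\appendix
\section{On analytic sets and analytic subspaces}

A subset of a Polish space is {\it analytic} if it is empty or a continuous image
of a Polish space. Analytic sets are preserved by countable unions and
intersections, by finite products, and by continuous images and preimages. They
also have the Baire property. These facts, and the theorems quoted below, are in
\cite{Kec}.

The first lemma is essentially due to Christensen \cite{Chr} and Loy \cite{Loy}.
We give the short proof in the form that we need.

\begin{lem}\label{lem:subspace}
An analytic linear subspace $Y$ of countable codimension in a separable real
$F$-space $X$ is closed and has finite codimension.
\end{lem}

\begin{proof}
The space $X$ is a countable union of analytic subspaces $Y\oplus V$ with $V$
finite-dimensional, and one of them is not meager. Pettis's theorem
\cite[Theorem 9.9]{Kec} states that if a nonmeager set has the Baire property,
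then its difference set is a neighborhood of $0$. So $Y\oplus V=X$ for some $V$.
The projection onto $V$ along $Y$ has the analytic graph
$\{(y+v,v):y\in Y,\ v\in V\}$, and is therefore a Borel map
\cite[Theorem 14.12]{Kec}. A Borel homomorphism between Polish groups is
continuous \cite[Theorem 9.10]{Kec}. Hence the kernel $Y$ of the projection is
closed.
\end{proof}

\begin{lem}\label{lem:selection}
Let $X$ and $Y$ be Polish spaces, and let $R\subseteq X\times Y$ be an analytic
set that projects onto $X$. Then there are a dense $G_\delta$ set $G\subseteq X$
and a continuous map $\kappa:G\to Y$ such that $(x,\kappa(x))\in R$ for all
$x\in G$.
\end{lem}

\begin{proof}
The Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec} gives a map $X\to Y$,
with graph contained in $R$, that is measurable for the $\sigma$-algebra generated
by the analytic sets. This map is Baire measurable, so its restriction to some
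dense $G_\delta$ set is continuous \cite[Theorem 8.38]{Kec}.
\end{proof}

\end{document}
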